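\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,a4wide,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dist}[2]{\overline{#1#2}}
\newcommand{\gp}[2]{(#1\,|\,#2)}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\problemdef}[3]{\begin{center}\begin{minipage}{0.95\textwidth}
\textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Task:} #3\end{minipage}\end{center}}

\title{Computing Graph Hyperbolicity in Linear Time:\\
Excluded Topological Minors and the Feedback Vertex Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

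\begin{abstract}
The hyperbolicity of a graph quantifies how far its shortest-path metric is from a
tree metric. Networks in applications tend to be sparse and to have small
hyperbolicity, yet the published exact algorithms take more than cubic time in the
worst case. We show that, for all fixed $t$ and $\delta$, one can decide in linear
time whether a graph with no subdivision of $K_t$ is $\delta$-hyperbolic, and if so
compute its hyperbolicity exactly. This covers planar graphs, all proper
minor-closed classes, and graphs of bounded degree. Under the Triangle Conjecture
the bound on $\delta$ cannot be dropped, even for graphs that become forests after
deleting $k$ vertices. This answers a question of Fluschnik et al. For these graphs
we give an $n^{3/2}(\log n)^{O(k)}$-time algorithm, and we show that the exponent
$3/2$ is optimal for combinatorial algorithms under the Boolean Matrix
Multiplication Conjecture.
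\end{abstract}

\section{Introduction}

Write $\dist uv$ for the distance between two vertices of a graph. The graph is
\emph{$\delta$-hyperbolic}~\cite{Gro87} if, for all vertices $a,b,c,d$, the two
largest of the sums $\dist ab+\dist cd$, $\dist ac+\dist bd$, and
$\dist ad+\dist bc$ differ by at most $\delta$. The least such $\delta$ is its
\emph{hyperbolicity}. Trees have hyperbolicity zero, and many large networks have
hyperbolicity bounded by a small constant~\cite{AD16}.

Computing this number is expensive. The definition gives an $O(n^4)$-time algorithm
for $n$-vertex graphs. The best published bound is $O(n^{(5+\omega)/2})$, due to
Fournier, Ismail, and Vigneron~\cite{FIV15}. With the recent estimate
$\omega\le9/4$ for the matrix multiplication exponent~\cite{Ope26}, this is
$n^{3.625+o(1)}$. A constant-factor approximation takes $O(n^2)$ time given the
distance matrix~\cite{CCPP14,CCD18}. Small hyperbolicity alone does not make the
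exact problem easy: already the first nontrivial value is tied to the detection of
induced $4$-cycles~\cite{CD14}.

Fluschnik, Komusiewicz, Mertzios, Nichterlein, Niedermeier, and
Talmon~\cite{FKM17} asked which restrictions on the input permit linear time. They
gave $f(k)\cdot(n+m)$-time algorithms for graphs with $m$ edges, where $k$ is, for
example, the feedback edge number, the vertex cover number, or the distance to
cographs. Linear time is also known for outerplanar graphs~\cite{CCDL17} and for
bounded modular-width or split-width~\cite{CDP19}. To our knowledge, no such
algorithm was known for planar graphs or for graphs of bounded degree, even with
the hyperbolicity bounded by an arbitrary constant. Fluschnik et al.\ left two
questions open. Is there an $f(k)\cdot(n+m)$-time algorithm for the feedback vertex
number? Can the dependence on the vertex cover number be made polynomial if one
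allows a factor $n^2$ or $n^3$?

\paragraph{Our contributions.}
Table~\ref{tab:results} lists the results. All algorithms are exact and
deterministic.
\begin{itemize}
\item For fixed $\delta$, the problem is solvable in linear time on \emph{every}
  graph class that excludes a topological minor. The algorithm needs no promise on
  the hyperbolicity.
\item Under the Triangle Conjecture, both restrictions are needed. The excluded
  topological minor cannot be weakened to bounded degeneracy. The bound on $\delta$
  cannot be removed even for bounded feedback vertex number. So the first question
  has a negative answer, and the same holds for treewidth and clique-width.
\item For bounded feedback vertex number, we determine the exponent of
  combinatorial algorithms. It is $3/2$, assuming the Boolean Matrix Multiplication
  (BMM) Conjecture.
\end{itemize}
The second question has a positive answer, by a short argument that we give as a
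warm-up.

\begin{table}[t]
\centering
\caption{Overview of the results. In the first row, $t$ and $\delta$ are constants.
In the lower bounds, $\gamma>0$ is some constant and $\varepsilon>0$ is arbitrary.}
\label{tab:results}
\small
\begin{tabular}{lll}\toprule
Input & Running time & \\\midrule
no $K_t$-subdivision, hyperbolicity $\le\delta$ & $O(n)$ & [Theorem~\ref{thm:linear}]\\
feedback vertex number $k$ & $n^{3/2}(\log n)^{O(k)}$ & [Theorem~\ref{thm:fvs}]\\
vertex cover number $k$ & $O(k^4n^2)$ & [Observation~\ref{obs:vc}]\\\midrule
feedback vertex number $k$ & no $f(k)\,n^{1+\gamma}$ (Triangle) & [Corollary~\ref{cor:lower}]\\
feedback vertex number $k$ & no combinatorial $f(k)\,n^{3/2-\varepsilon}$ (BMM) & [Corollary~\ref{cor:lower}]\\
degeneracy two, hyperbolicity $\le8$ & no $O(n^{1+\gamma})$ (Triangle) & [Corollary~\ref{cor:lower}]\\
\bottomrule
\end{tabular}
\end{table}

The linear-time algorithm has to cope with unbounded treewidth and with quadruples
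whose vertices are far apart. Its basis is that, in a hyperbolic graph excluding a
topological minor, all long shortest paths that run alongside a given one pass
through a set of bounded size. This lets us describe distant vertices by finitely
many types. The use of such types goes back to Cannon's cone types for hyperbolic
groups~\cite{Can84}. The closest structural work concerns balanced separators in
hyperbolic planar and apex-minor-free graphs~\cite{KML24,MM26}, which we do not use.

The $n^{3/2}$-time algorithm reduces hyperbolicity to a weighted $4$-cycle problem.
It borrows the coordinate comparisons of Cabello and Knauer~\cite{CK09}, the
high-degree/low-degree method of Alon, Yuster, and Zwick~\cite{AYZ97}, and the
restriction to far-apart pairs from practical algorithms~\cite{Sot11,CCL15}. Our
lower bound uses a central vertex to cap all distances, as does the reduction from
\textsc{4-Independent Set} in~\cite{FKM17}.

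\section{Preliminaries and Basic Observations}

\paragraph{Graph theory.}
Graphs are finite, simple, unweighted, and connected. A graph \emph{excludes $K_t$
as a topological minor} if none of its subgraphs is a subdivision of $K_t$. For
fixed $t$, such graphs have $O(n)$ edges. A \emph{feedback vertex set} is a vertex
set whose deletion leaves a forest. A graph with such a set of size $k$ has at most
$(k+1)n$ edges and treewidth at most $k+1$, so it excludes $K_{k+3}$ as a
topological minor. In a rooted tree, every node counts as its own ancestor.

\paragraph{Hyperbolicity.}
For a quadruple $(a,b,c,d)$ of not necessarily distinct vertices, put
\[
D_1:=\dist ab+\dist cd,\qquad D_2:=\dist ac+\dist bd,\qquad D_3:=\dist ad+\dist bc .
\]
Let $\delta(a,b,c,d)$ be the difference of the two largest sums, and let
$\delta(G)$ be its maximum over all quadruples. This is the normalization
of~\cite{FKM17}; Gromov's constant is half of it. Equivalently, $\delta(G)$ is the
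maximum of the \emph{value} $\min\{D_1-D_2,D_1-D_3\}$. We call the pairs $ab$ and
$cd$ the \emph{diagonals}, and the other four pairs the \emph{sides}. The following
facts are standard.

\begin{lemma}[see~\cite{CCL15}]\label{lem:basic}
Any two members of a quadruple are at distance at least $\delta(a,b,c,d)/2$. The
hyperbolicity of a graph is the largest hyperbolicity of its blocks. A cycle of
length $j$ has hyperbolicity at least $2\lfloor j/4\rfloor-1$.
\end{lemma}

Sides enter the value with a negative sign. Replacing a side by any walk between
its ends therefore cannot increase the value. This already answers the second
question.

\begin{observation}\label{obs:vc}
The hyperbolicity can be computed in $O(k^4n^2)$ time, where $k$ is the vertex
cover number.
\end{observation}
\begin{proof}
Compute a vertex cover $X$ of size at most $2k$ and all distances, in $O(kn^2)$
time. For each choice of $h_1,\dots,h_4\in X$, assign to the pairs $(a,b)$ and
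$(c,d)$ the vectors
\[
\bigl(\dist ab-\dist a{h_1}-\dist b{h_2},\ \dist ab-\dist a{h_3}-\dist b{h_4}\bigr)
\quad\text{and}\quad
\bigl(\dist cd-\dist c{h_1}-\dist d{h_2},\ \dist cd-\dist d{h_3}-\dist c{h_4}\bigr).
\]
Their sum is coordinatewise at most $(D_1-D_2,D_1-D_3)$. If the four vertices are
distinct, then equality holds for some choice, since every edge meets $X$. All
distances are $O(k)$. In each of the two lists, keep the best vector for each of
the $O(k)$ first coordinates, and try all pairs of remaining vectors. Output the
largest smaller coordinate of a sum, or zero if it is negative.
\end{proof}

\paragraph{Hypotheses.}
The \emph{Triangle Conjecture}~\cite{AV14} says that, for some $\gamma>0$, no
algorithm detects a triangle in an $m$-edge graph in $O(m^{1+\gamma})$ time. The
\emph{BMM Conjecture} is equivalent to the statement that no combinatorial
algorithm detects a triangle in an $N$-vertex graph in $O(N^{3-\varepsilon})$ time,
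for any $\varepsilon>0$~\cite{VW18}. As usual, ``combinatorial'' informally excludes
fast matrix multiplication. Several other fine-grained hypotheses were recently
refuted~\cite{AV26}; to our knowledge these two remain open.

\section{Parameter Hyperbolicity in Graphs Excluding a Topological Minor}

Throughout this section, $t\ge3$ and $\delta$ are fixed, and $G$ excludes $K_t$ as a
topological minor. A \emph{constant} may depend on $t$ and $\delta$. We first
certify a rough bound on $\delta(G)$. We then construct the bounded sets that
shortest paths must pass through, and finally run a dynamic program over them.

Fix a breadth-first search tree with root $o$. The \emph{level} of a vertex $v$ is
$\ell(v):=\dist ov$, and the \emph{Gromov product} of $u$ and $v$ is
$\gp uv:=\frac12(\ell(u)+\ell(v)-\dist uv)$. We have $0\le\gp uv\le\ell(u)$, and
$\gp uv=\ell(u)$ if $u$ is an ancestor of $v$. Also,
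$|\gp uv-\gp u{v'}|\le\dist v{v'}$.

\paragraph{First-order queries.}
Graphs excluding a fixed topological minor form a class of bounded
expansion~\cite{NO12}. We need only two facts about this notion.
\begin{enumerate}[(F1)]
\item Fix a first-order formula and a class of relational structures whose Gaifman
  graphs have bounded expansion. Then the tuples satisfying the formula can be
  listed in time linear in the size of the structure plus the size of the
  output~\cite{KS20}.
\item A graph class that is a first-order transduction of a class of bounded
  expansion, and that excludes some complete bipartite graph as a subgraph, has
  bounded expansion~\cite{GKN20} (see also~\cite{GGJ25}).
\end{enumerate}
We equip $G$ with the parent relation and with the levels modulo three. These
colors determine the change of level along every edge. So, for vertices at bounded
distance, both the distance and the difference of levels are first-order definable.

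\paragraph{A rough bound.}
We use a theorem of Chalopin, Chepoi, Papasoglu, and Pecatte~\cite{CCPP14}. Let
$0<s'<s$. Suppose that the vertices are ordered so that every vertex $v$ except the
first has an earlier vertex $u$ with the following property: $\dist uw\le s'$
whenever $w$ is not later than $v$ and $\dist vw\le s$. Then
$\delta(G)\le64s(s+s')/(s-s')+1$.

\begin{lemma}\label{lem:test}
There are a constant $\lambda\in\mathbb N$ and a linear-time algorithm that
correctly reports either $\delta(G)>\delta$ or $\delta(G)\le2\lambda$.
\end{lemma}
\begin{proof}
Let $r:=\delta+1$. For $v\ne o$, let $u_v$ be the ancestor of $v$ at distance
$\min\{r,\ell(v)\}$. Using (F1), test whether $\dist{u_v}w\le2r-1$ for all $v\ne o$
and all $w$ with $\ell(w)\le\ell(v)$ and $\dist vw\le2r$. If so, order the vertices
by level and apply the cited theorem with $s=2r$ and $s'=2r-1$.

As noted in~\cite{CCPP14}, the test succeeds if $\delta(G)\le\delta$. This is clear
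for $u_v=o$. Otherwise, the four-point condition gives
\[
\dist{u_v}w+\ell(v)\le\max\{r+\ell(w),\ \ell(u_v)+\dist vw\}+\delta
\le\ell(v)+r+\delta .\qedhere
\]
\end{proof}

From now on we assume $\delta(G)\le2\lambda$ with $\lambda\ge1$. The four-point
condition for $u,v,w,o$ then reads
\begin{equation}\label{eq:hyp}
\gp uw\ge\min\{\gp uv,\gp vw\}-\lambda .
\end{equation}

\paragraph{Gates.}
Put $\mu:=8\lambda+1$ and $\sigma:=(t+2)\mu$. Let $x$ be a vertex with
$\ell(x)\ge\sigma$. For $1\le i\le t$, let $x_i$ be the ancestor of $x$ at distance
$i\mu$, and let $B_i$ be the ball of radius $4\lambda$ around $x_i$. These balls are
pairwise disjoint. A \emph{crossing} of $x$ is a path with at most $t\mu$ vertices
that meets all of $B_1,\dots,B_t$. All vertices of a crossing are within distance
$\sigma$ of $x$.

\begin{lemma}\label{lem:cross}
If $\gp ax\ge\ell(x)-\lambda$ and $\gp bx\le\ell(x)-\sigma$, then every shortest
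$a$-$b$ path contains a crossing of $x$.
\end{lemma}
\begin{proof}
Fix $i$ and let $j:=\ell(x_i)$. Let $v$ be the first vertex of the path, starting
from $a$, for which $h:=\gp vx$ is less than $j+1$. Products are half-integers and
change by at most one along an edge, so $h\in\{j,j+\frac12\}$. In particular,
\[
\gp bx+2\lambda<h<\ell(x)-2\lambda .
\]
As $v$ lies on a shortest path, $\gp av+\gp vb=\ell(v)+\gp ab$. By~\eqref{eq:hyp},
one of $\gp av$ and $\gp vb$ is therefore at least $\ell(v)-\lambda$. If
$\gp vb\ge\ell(v)-\lambda\ge h-\lambda$, then \eqref{eq:hyp} gives
$\gp bx\ge h-2\lambda$, a contradiction. Hence $\gp av\ge\ell(v)-\lambda$, and
\eqref{eq:hyp} gives $h\ge\min\{\ell(v),\ell(x)\}-2\lambda$. This forces
$\ell(v)\le h+2\lambda$. Moreover,
$\gp v{x_i}\ge\min\{h,j\}-\lambda=j-\lambda$. Thus
\[
\dist v{x_i}=\ell(v)+j-2\gp v{x_i}\le4\lambda+\tfrac12 ,
\]
and so $v\in B_i$. The vertices obtained for $i=1,\dots,t$ occur in this order on
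the path. The first and the last are at distance at most
$(t-1)\mu+8\lambda=t\mu-1$, so the subpath between them is a crossing.
\end{proof}

\begin{lemma}\label{lem:few}
The number of pairwise vertex-disjoint crossings of $x$ is bounded by a constant.
\end{lemma}
\begin{proof}
We show that a sufficiently large family of disjoint crossings yields a subdivision
of $K_t$. We thin out the family in rounds $i=1,\dots,t$.

Suppose that $N$ crossings remain before round $i$. Mark one vertex of each in
$B_i$. In a breadth-first search tree rooted at $x_i$, take the union of the paths
from the root to the marked vertices. This tree has depth at most $4\lambda$ and at
least $N$ vertices. So some vertex $c_i$ has at least $N^{1/(4\lambda)}-1$ children.
For each child, keep one crossing whose marked vertex lies below that child, and
discard all other crossings. Each kept crossing is joined to $c_i$ by a tree path,
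its $i$th \emph{leg}. The $i$th legs lie in $B_i$, have length at most $4\lambda$,
and pairwise share only $c_i$.

After round $t$, discard the at most $t$ crossings that contain some $c_i$. The
legs of any remaining crossing meet at most $4\lambda t$ other crossings. A digraph
of outdegree at most $4\lambda t$ is $(8\lambda t+1)$-colorable. Hence, if the
initial family was large enough, we find $\binom t2$ crossings such that no leg of
one meets another. Assign one of them to each pair $\{i,i'\}$. Together with its
$i$th and $i'$th legs, it contains a $c_i$-$c_{i'}$ path. Since the balls are
disjoint, these paths form a subdivision of $K_t$.
\end{proof}

\begin{lemma}\label{lem:gate}
In linear time one can compute, for every vertex $x$, a set $S(x)$ of at most a
constant number $q$ of vertices, all within distance $\sigma$ of $x$, such that
\begin{equation}\label{eq:gate}
\gp ab=\max_{z\in S(x)}\bigl\{\gp az+\gp zb-\ell(z)\bigr\}
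\quad\text{whenever $\gp ax\ge\ell(x)-\lambda$ and $\gp bx\le\ell(x)-\sigma$.}
\end{equation}
Number each $S(x)$ arbitrarily, and let $G^+$ be $G$ with the additional relations
``$z$ is the $i$th member of $S(x)$'' for $i\le q$. Then \textup{(F1)} applies to
the structures $G^+$.
\end{lemma}
\begin{proof}
If $\ell(x)<\sigma$, then \eqref{eq:gate} is vacuous, and we put $S(x):=\emptyset$.
Otherwise, the union of a maximal family of disjoint crossings meets all crossings.
By Lemma~\ref{lem:few}, it has at most a constant number $q_0$ of vertices. Let
$S(x)$ be the union of \emph{all} inclusion-minimal sets of at most $q_0$ vertices
that meet all crossings of $x$. Branching on a crossing that is not yet met shows
that there are at most $(t\mu)^{q_0}$ such sets. By minimality, each of their
vertices lies on a crossing.

The expression in braces in~\eqref{eq:gate} equals
$\frac12(\ell(a)+\ell(b)-\dist az-\dist zb)$. So \eqref{eq:gate} says that some
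shortest $a$-$b$ path meets $S(x)$, which holds by Lemma~\ref{lem:cross}.

The relation $z\in S(x)$ is first-order definable and has $O(n)$ pairs, so (F1)
computes it in linear time. The Gaifman graph of $G^+$ does not depend on the
numbering. It is a transduction of the $1$-subdivision of $G$, in which colors can
encode the search tree. It arises from $G$ by adding at most $q$ edges for each
vertex, so it has bounded degeneracy. By (F2), these graphs have bounded expansion.
\end{proof}

We call $S(x)$ the \emph{gate} of $x$.

\paragraph{Types and splittings.}
Let $1\le p\le4$. A tuple $(a_1,\dots,a_p)$ \emph{lies above} $x$ if $x$ is an
ancestor of $a_1$ and $\gp{a_i}{a_{i'}}\ge\ell(x)$ for all $i,i'$.
By~\eqref{eq:hyp}, this implies $\ell(x)-\lambda\le\gp{a_i}x\le\ell(x)$ for all $i$.
Let $K:=45\sigma$. To \emph{truncate} a number means to replace it by the nearest
point of $[-K,K]$.

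\begin{definition}
The \emph{type at $x$} of a tuple lying above $x$ consists of
\begin{enumerate}[(T1)]
\item the numbers $\gp{a_i}z-\ell(x)$, for all $i$ and all numbered members $z$ of $S(x)$;
\item the truncated numbers $\gp{a_i}{a_{i'}}-\ell(x)$, for $i\ne i'$;
\item the truncated numbers $\gp{a_i}{a_{i'}}-\gp{a_i}{a_{i''}}$, for distinct $i,i',i''$;
\item the number $\delta(a_1,a_2,a_3,a_4)$, if $p=4$.
\end{enumerate}
\end{definition}

The numbers in (T1) have absolute value at most $\sigma+\lambda$, and the one in
(T4) is at most $2\lambda$. So there are only constantly many types.

\begin{definition}
A \emph{splitting at $x$} of a tuple consists of an integer $j$ with
$4\sigma\le j-\ell(x)\le44\sigma$, a partition of the indices into parts, and a
vertex for each part, called its \emph{site}. Each part is of one of two kinds.
\begin{itemize}
\item A \emph{group}: its site has level $j$, and the corresponding subtuple lies above the site.
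\item A \emph{low} singleton $\{i\}$: its site is $a_i$, and $\ell(a_i)<j$.
\end{itemize}
We require that all sites are within distance $45\sigma$ of $x$, that $x$ is an
ancestor of the site of index~$1$, and that $\gp y{y'}\le j-3\sigma$ whenever $y$ is
the site of a group and $y'$ is the site of another part.

The \emph{local data} of the splitting are $j-\ell(x)$, the partition with the kinds
of its parts, and all distances and level differences among $x$, the sites, and the
numbered members of their gates.
\end{definition}

There are constantly many possibilities for the local data, and each is first-order
definable in $G^+$ in terms of $x$ and the sites.

\begin{lemma}\label{lem:split}
Every tuple lying above $x$ has a splitting at $x$.
\end{lemma}
\begin{proof}
There are at most ten products $\gp{a_i}{a_{i'}}$, counting
$\gp{a_i}{a_i}=\ell(a_i)$. So for one of the eleven numbers
$j=\ell(x)+4\sigma,\ \ell(x)+8\sigma,\dots,\ell(x)+44\sigma$, no product lies in
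$[j-4\sigma,j)$. Declare $i$ low if $\ell(a_i)<j$. On the other indices,
$\gp{a_i}{a_{i'}}\ge j$ defines an equivalence relation, by~\eqref{eq:hyp} and the
choice of $j$. Its classes are the groups. The site of a group is the level-$j$
ancestor of its first member.

By~\eqref{eq:hyp}, every site $y$ has $\gp yx\ge\ell(x)-2\lambda$, and hence
$\dist yx\le44\sigma+4\lambda\le45\sigma$. Clearly $x$ is an ancestor of the site of
index~$1$. If $y'$ is a low site, then $\gp y{y'}\le\ell(y')<j-4\sigma$. If $y$ and
$y'$ are the sites of different groups with first members $u$ and $v$, then two
applications of~\eqref{eq:hyp} give $\gp y{y'}\le\gp uv+2\lambda\le j-3\sigma$.
\end{proof}

\begin{lemma}\label{lem:compose}
Consider any tuple with a splitting at $x$. The local data and the types of the
groups at their sites determine whether the tuple lies above $x$ and, if so, its
type at $x$.
\end{lemma}
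\begin{proof}
Call a product \emph{known} if its difference from $\ell(x)$ is determined by the
given information. Products between the vertices named in the local data are known.

Let $u$ belong to a group with site $y$. By (T1), $\gp uz$ is known for all
$z\in S(y)$. By~\eqref{eq:gate}, $\gp uv$ is thus known whenever $\gp vy\le j-\sigma$
and $\gp zv$ is known for all $z\in S(y)$. This applies in four cases.
\begin{enumerate}[(i)]
\item $v\in S(x)$. Here $\gp vy\le\ell(v)\le\ell(x)+\sigma\le j-\sigma$.
\item $v$ is a low site. Here $\gp vy\le j-3\sigma$.
\item $v\in S(y')$ for the site $y'$ of another group. Here
  $\gp vy\le\gp{y'}y+\sigma\le j-2\sigma$.
\item $v$ belongs to another group, with site $y'$. Since $\gp v{y'}\ge j-\lambda$,
  inequality~\eqref{eq:hyp} gives $\gp vy\le j-3\sigma+\lambda$. The products
  $\gp zv$ are known by (iii), with the two groups exchanged.
\end{enumerate}
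So (T1) at $x$ is determined. Also, all \emph{cross} products, meaning those
between members of different parts, are known. They are less than $j$. This is
clear if one member is low, and in case (iv) inequality~\eqref{eq:hyp} gives
$\gp uv\le j-3\sigma+2\lambda$. The \emph{inside} products, between two members of
one group, are at least $j$. Hence the tuple lies above $x$ if and only if all cross
products are at least $\ell(x)$. Assume that it does.

By (T2) for the groups, every inside product is known or is recognized to be at
least $j+K$. This determines (T2) at $x$. It also determines (T3) for three indices
that are not all in one group, since one of the two products is then a cross
product. For three indices in one group, (T3) is copied.

It remains to determine (T4). The number $\delta(a_1,a_2,a_3,a_4)$ is twice the
difference of the two \emph{smallest} of the sums
\[
\gp{a_1}{a_2}+\gp{a_3}{a_4},\qquad
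\gp{a_1}{a_3}+\gp{a_2}{a_4},\qquad
\gp{a_1}{a_4}+\gp{a_2}{a_3}.
\]
If one group has four members, then (T4) is copied.

If no group has more than two members, then two of the sums consist of cross
products. They are known and less than $2j$. The third is known, or it is at least
$j+K+\ell(x)>2j$ and hence the largest.

If a group has three members, then each sum consists of one inside product and one
cross product. Let $P$ be the smallest inside product. By~\eqref{eq:hyp}, the second
smallest is at most $P+\lambda$. By (T3), the two corresponding sums are determined
up to a common additive term, and they are less than $P+\lambda+j$. The third sum is
determined up to the same term, or it is at least $P+K+\ell(x)\ge P+\lambda+j$ and
hence the largest.
\end{proof}

\begin{theorem}\label{thm:linear}
For all fixed $t$ and $\delta$ there is an $O(n)$-time algorithm that, given a graph
$G$ excluding $K_t$ as a topological minor, decides whether $G$ is
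$\delta$-hyperbolic and, if so, computes $\delta(G)$.
\end{theorem}
\begin{proof}
Run the test of Lemma~\ref{lem:test}. If it reports $\delta(G)\le2\lambda$, build
$G^+$. Let $\mathcal T_p(x)$ be the set of types at $x$ of the $p$-tuples lying
above $x$. Every quadruple lies above $o$, so $\delta(G)$ is the largest entry (T4)
in $\mathcal T_4(o)$. We compute these sets for $p=1,2,3,4$ in turn, and store them
as constantly many vertex colors.

Choose $j$, a partition, and sites that meet the requirements of a splitting at
$x$. For each group of size $p'$ with site $y$, choose a type in
$\mathcal T_{p'}(y)$. \emph{Any} subtuples realizing these types combine, with the
low sites, to a tuple that has this splitting. So, by Lemmas~\ref{lem:split}
and~\ref{lem:compose}, $\mathcal T_p(x)$ consists exactly of the types obtained from
such choices.

First consider the choices in which all groups have fewer than $p$ members. For
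each type $\tau$, the statement that some such choice yields $\tau$ at $x$ is a
first-order formula with one free variable $x$. It quantifies over at most four
sites and takes a finite disjunction over the local data and the colors computed
earlier. By (F1), we evaluate it for all $x$ in linear time.

In the remaining choices, a single group contains all indices. Its site $y$ is a
descendant of $x$ at distance between $4\sigma$ and $44\sigma$. Each $y$ has
constantly many such ancestors $x$. The local data of all these pairs are found by
constantly many formulas with free variable $y$. Now process the vertices $y$ by
decreasing level. When $y$ is reached, $\mathcal T_p(y)$ is complete. We convert its
types by Lemma~\ref{lem:compose} and add them to the sets of those ancestors. This
takes constant time per vertex.
\end{proof}

\section{Parameter Feedback Vertex Number}

We now allow arbitrary hyperbolicity. We first solve an auxiliary problem, then
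bound the number of vertex classes far from a feedback vertex set, and finally
combine the two.

\paragraph{Four-cycles with vector weights.}
A \emph{record} consists of two keys and a weight in $\mathbb Z^2$.

\problemdef{Weighted 4-Cycle}
{Four lists $\cA,\cB,\cC,\cD$ of records, whose keys are named $(g,y)$, $(g',y)$,
$(g,y')$, and $(g',y')$, respectively.}
{Choose one record from each list so that keys with the same name agree and the
smaller coordinate of the total weight is maximized.}

\begin{lemma}\label{lem:cycle}
Suppose that each list has at most $N$ records. Suppose that the records with any
given pair of keys have at most $R_1$ different first coordinates in $\cA$ and in
$\cB$, and at most $R_2$ in $\cC$ and in $\cD$. If $R_1|\cA||\cB|\le N^2$ and
$R_2|\cC||\cD|\le N^2$, then \textsc{Weighted 4-Cycle} can be solved with
$O(N^{3/2}\log N)$ operations on keys and weights.
\end{lemma}
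\begin{proof}
To \emph{match} two lists of keyed vectors means to maximize the smaller coordinate
of a sum of two vectors with equal keys, one from each list. For $s$ vectors this
takes $O(s\log s)$ operations. For each key, reduce the second list to its
coordinatewise maximal vectors and sort them. The first coordinate then increases
and the second decreases, so the best partner of any vector is found by binary
search.

Among records of a list with equal keys and equal first coordinate, keep only one
with the largest second coordinate. Put $M:=R_1|\cB|+R_2|\cD|$. Let $\cA_g$ and
$\cC_g$ be the records with key $g$, and call $g$ \emph{heavy} if
$|\cA_g||\cC_g|>M$. For a heavy $g$, list the pairs in $\cA_g\times\cB$ that agree
on $y$ and the pairs in $\cC_g\times\cD$ that agree on $y'$. There are at most $M$
such pairs. Matching the two lists on $g'$ gives the best solution that uses $g$.
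For every other $g$, list all pairs in $\cA_g\times\cC_g$. By the Cauchy--Schwarz
inequality, the total number of listed pairs is at most
\[
\sum_g\min\{|\cA_g||\cC_g|,M\}\le\sum_g\sqrt{M|\cA_g||\cC_g|}
\le\sqrt{M|\cA||\cC|}\le\sqrt{2N^3}.
\]
Treat the keys $g'$ symmetrically. For the solutions in which neither $g$ nor $g'$
is heavy, match the listed pairs from $\cA\times\cC$ and $\cB\times\cD$ on $(y,y')$.
\end{proof}

\paragraph{Segments.}
A feedback vertex set $X$ of at most four times the minimum size can be found in
linear time~\cite{BGNR98}. We write $k:=|X|$. By Lemma~\ref{lem:basic} we may treat
the blocks separately. So assume that $G$ is $2$-connected with at least three
vertices; in particular, $X\ne\emptyset$.

\begin{lemma}\label{lem:segments}
In linear time one can partition the vertices into \emph{segments} and give each a
power of two, its \emph{scale}, such that the following hold.
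\begin{enumerate}[(a)]
\item A segment is a single vertex or a path of degree-two vertices outside $X$.
\item Two different vertices of a segment are at distance less than $\delta(G)/2$.
\item A segment of scale $W$ has fewer than $2W$ vertices, each at distance less
  than $W$ from $X$.
\item There are $O(n/W)$ segments of scale $W$.
\end{enumerate}
\end{lemma}
\begin{proof}
A \emph{branch vertex} is a vertex that lies in $X$ or has degree at least three.
The other vertices induce disjoint paths, called \emph{threads}. The scale of a
branch vertex or thread is the least power of two that exceeds the distances of its
vertices from $X$. A thread with $j$ vertices has a vertex at distance at least
$j/2$ from $X$, so (c) holds for these pieces.

We next prove (d) for these pieces. For $s\ge2$, let $V_s$ be the set of branch
vertices at distance at least $s$ from $X$. Root the trees of $G-X$. Decompose them
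into downward paths, by letting each vertex continue to a child of maximum height.
Every childless vertex has a neighbor in $X$, while a vertex $v\in V_s$ has none.
Hence at least $\deg(v)-2\ge\deg(v)/3$ children of $v$ start a path of the
decomposition, and each such path has at least $s-1$ vertices. It follows that
\[
\sum_{v\in V_s}\deg(v)\le\frac{3n}{s-1}.
\]
A piece of scale $W\ge8$ has a vertex at distance at least $W/2$ from $X$. So it is
a vertex of $V_{W/4}$, a thread adjacent to $V_{W/4}$, or a thread with at least
$W/4$ vertices. There are $O(n/W)$ pieces of each kind. For $W<8$ the bound is
trivial.

Finally, cut each thread with $j\le8$ vertices into single vertices. Cut each longer
thread into eight paths with at most $\lceil j/8\rceil$ vertices. The parts inherit
the scale. As $G$ is $2$-connected, a thread lies on a cycle. A shortest such cycle
is isometric and has length at least $j+1$. So $\delta(G)\ge j/2-2$ by
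Lemma~\ref{lem:basic}. For $j>8$, distances within a part are less than
$j/8\le\delta(G)/2$.
\end{proof}

The \emph{ends} of a segment are its first and last vertex, which may coincide.

\begin{theorem}\label{thm:fvs}
The hyperbolicity of a graph with feedback vertex number $k$ can be computed by a
combinatorial algorithm in $n^{3/2}(\log n)^{O(k)}$ time. For every fixed
$\varepsilon>0$, this is at most $k^{O(k)}n^{3/2+\varepsilon}$.
\end{theorem}
\begin{proof}
We construct $(\log n)^{O(k)}$ instances of \textsc{Weighted 4-Cycle}. No solution
will have value above $2\delta(G)$, and if $\delta(G)>0$, then some solution will
attain this value. The algorithm returns half the best value, or zero if no
solution has positive value.

\emph{Step 1: a hierarchy of segments.}
Contract the segments in $G-X$, and take a centroid decomposition of each resulting
tree. Attach these decompositions below a path formed by the vertices of $X$. This
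gives a rooted tree $T$ on the segments, of height $O(k+\log n)$.

Let $u$ and $v$ lie in different segments, with lowest common ancestor $Z$ in $T$. A
$u$-$v$ path that avoids $X$ meets $Z$ and is not contained in $Z$, so it contains
an end of $Z$. Therefore
\begin{equation}\label{eq:hub}
\dist uv=\min\{\dist uh+\dist hv : h\in X\text{ or $h$ is an end of }Z\}.
\end{equation}
In particular, some shortest $u$-$v$ path contains an end of a common ancestor. (If
$u$ or $v$ lies in $X$, then $Z$ is $\{u\}$ or $\{v\}$.)

We precompute the distances from each vertex to $X$ and to the ends of the ancestors
of its segment. Each of the latter is attained through $X$ or inside the forest. So
$k$ breadth-first searches, and traversals of the centroid subtrees, suffice. This
takes $O(k^2n+kn\log n)$ time.

\emph{Step 2: an optimal quadruple.}
Let $\delta(G)>0$. Among the quadruples $(a,b,c,d)$ of maximum value, take one with
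the largest $D_1$. By Lemmas~\ref{lem:basic} and~\ref{lem:segments}(b), its members
lie in four different segments. No neighbor of $a$ is farther from $b$ than $a$ is.
Indeed, moving there would increase $D_1$ by one and each of $D_2,D_3$ by at most
one. The same holds for every end of a diagonal.

On each diagonal, call an end whose segment has the larger scale \emph{mobile},
breaking ties arbitrarily, and call the other end \emph{fixed}. Suppose that $a$ is
mobile, and that its segment has ends $p,q$ and $L$ edges. The vertex $s$ steps from
$p$ on this segment is at distance $\min\{s+\dist pb,\ L-s+\dist qb\}$ from $b$. The
position $s$ of $a$ is a local maximum of this function. Hence, for some
$e\in\{-1,0,1\}$,
\begin{equation}\label{eq:antipode}
s=\tfrac12\bigl(L+\dist qb-\dist pb+e\bigr)
\qquad\text{and}\qquad
\dist ab=\tfrac12\bigl(L+\dist pb+\dist qb-|e|\bigr).
\end{equation}
Conversely, take any segment, any vertex $b$ outside it, and any $e$ that makes $s$
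an integer. Since $|\dist qb-\dist pb|\le L$, we have $0\le s\le L$. So
\eqref{eq:antipode} specifies a vertex $a$ and gives its true distance from $b$.

We therefore represent a mobile end by its segment and a fixed end by its vertex.
We call these four objects \emph{items}. The \emph{ports} of an item are the ends of
the segment, or the vertex itself. The scale and the ancestors of a vertex are
those of its segment. By Step~1, each side is realized by a shortest path of the
following form. It runs inside the first item to a port, on to an end of a common
ancestor (the \emph{hub} of the side), on to a port of the second item, and inside
that item to its destination. Exchanging $a$ with $b$, or $c$ with $d$, preserves
the value. So we may assume that the hub of $ac$ is deepest in $T$ among the four
hubs.

\emph{Step 3: guesses.}
A \emph{guess} specifies the following data.
\begin{itemize}
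\item For each diagonal: which end is mobile, its scale $W$, the number $e$, and the
  depth of the lowest common ancestor $Z$ of the two items.
\item For each port $p$ of a mobile item: which of the at most $k+2$ candidates
  in~\eqref{eq:hub} attains the distance from $p$ to the fixed end of the same
  diagonal. We call this candidate $h_p$.
\item For each side: its two ports, the depth of the segment containing its hub,
  and which end of that segment is the hub. The depth for $ac$ must be the largest.
\end{itemize}
Four items \emph{fit} the guess if the following conditions hold.
\begin{enumerate}[(i)]
\item On each diagonal, the mobile item has scale $W$ and the fixed item has scale at most $W$.
\item On each side, the two items have a common ancestor at the guessed depth.
\item On each diagonal, the items have different segments, whose lowest common
  ancestor has the guessed depth. The guessed candidates attain the minimum
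  in~\eqref{eq:hub}, and $s$ in~\eqref{eq:antipode} is an integer.
\end{enumerate}
The items of the optimal quadruple fit some guess.

\emph{Step 4: keys.}
Condition (i) concerns single items. We turn (ii) and (iii) into equalities of keys.
Consider (iii) for a mobile $a$ and a fixed $b$. First, the two items must have the
same ancestor $Z$ at the guessed depth. Given $Z$, the remaining requirements are as
follows.
\begin{itemize}
\item Number the children of $Z$ starting from one. Give each item the number of the
  child that is its ancestor, or zero if its segment is $Z$. The two numbers must
  differ.
\item For both ports $p$ and all candidates $h$, we need
  $\dist p{h_p}-\dist ph<\dist hb-\dist{h_p}b+1$.
\item For the ports $p$ and $q$, the numbers $L+e+\dist q{h_q}-\dist p{h_p}$ and
  $\dist{h_q}b-\dist{h_p}b$ must have the same parity.
\end{itemize}
Apart from the parity condition, these are $O(k)$ comparisons between a number
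depending on one item and a number depending on the other. After a common shift, the
numbers are nonnegative and have $O(\log n)$ bits. For each comparison, we extend
the guess by the most significant position in which the two numbers differ, and by
their bits in this position. We allow only bits that make the comparison true. An
item with the wrong bit is discarded. For the remaining items, we require that the
prefixes before this position are equal. From now on, fitting includes these
requirements. There are $(\log n)^{O(k)}$ extended guesses.

Let the key $g$ of the items for $a$ and $c$ be their ancestor at the depth guessed
for $ac$. Define the key $g'$ of the items for $b$ and $d$ likewise from $bd$. The
key $y$ of the items for $a$ and $b$ consists of $Z$, the parity, the prefixes, and
the ancestor at the depth guessed for $bc$. The key $y'$ of the items for $c$ and
$d$ consists of the corresponding data for their diagonal, and the ancestor at the
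depth guessed for $ad$. Items that lack a required ancestor or violate (i) are
discarded.

If the keys $g$ agree, then the items for $a$ and $c$ have the same ancestors at the
depths guessed for $bc$ and $ad$, because the depth for $ac$ is the largest. So the
last components of $y$ and $y'$ express (ii) for these two sides. Hence four items
fit the guess exactly if none is discarded and all keys with the same name agree.

\emph{Step 5: weights.}
Four fitting items define a quadruple by~\eqref{eq:antipode}. Let $D_2'\ge D_2$ and
$D_3'\ge D_3$ be the sums obtained by measuring the sides along the guessed walks.
For the optimal quadruple and its guess, both inequalities are equalities.

Substitute \eqref{eq:antipode} and $\dist pb=\dist p{h_p}+\dist{h_p}b$, and their
analogues for the other ports, into $2\,(D_1-D_2',\ D_1-D_3')$. This vector becomes
a sum of four integer vectors, one for each item. These are the weights. Each
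coordinate of a weight is a linear combination, with bounded coefficients fixed by
the guess, of $1$, the length of the item, and $O(1)$ distances from its ports to
hubs and guessed candidates. These hubs and candidates are determined by the guess
and the item's own two keys. For example, for the item of $a$, the key $g$
determines the hubs of $ac$ and $ad$, and $y$ determines the candidates.

We have thus built an instance of \textsc{Weighted 4-Cycle} for each guess, with the
properties announced at the start of the proof.

\emph{Step 6: running time.}
Consider a diagonal with guessed scale $W$. By Lemma~\ref{lem:segments}(c), each of
its items has length less than $2W$, and its ports are within distance $3W$ of a
single vertex $x\in X$. Fix $x$ and the two keys. By the triangle inequality, each
distance occurring in the weight then varies by $O(W)$. So the records with given
keys have $O(kW)$ different first coordinates.

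By Lemma~\ref{lem:segments}(d), the list of the mobile end has $O(n/W)$ records. The
list of the fixed end has at most $n$ records. The product of these three bounds is
$O(kn^2)$, so Lemma~\ref{lem:cycle} applies with $N=O(\sqrt k\,n)$. Keys have $O(k)$
words. Summing over all guesses gives $n^{3/2}(\log n)^{O(k)}$ time.
\end{proof}

\section{Reduction from Colored 4-Cycle}

We show that the unweighted form of the auxiliary problem is already contained in
hyperbolicity.

\problemdef{Colored 4-Cycle}
{Disjoint sets $U,U',Y,Y'$ and edge sets $E_A\subseteq U\times Y$,
$E_B\subseteq U'\times Y$, $E_C\subseteq U\times Y'$, and $E_D\subseteq U'\times Y'$.}
{Decide whether there are $g,g',y,y'$ with $(g,y)\in E_A$, $(g',y)\in E_B$,
$(g,y')\in E_C$, and $(g',y')\in E_D$.}

Triangle detection is a special case. Take four copies of the vertex set, let
$E_A,E_B,E_C$ be the adjacency relation, and let $E_D$ be the equality relation. We
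assume that there are no isolated vertices.

\begin{theorem}\label{thm:reduction}
Let $r\ge1$. Given an instance of \textsc{Colored 4-Cycle} with $m$ edges, let
$\beta:=\max\{2,\lceil m^{1/r}\rceil\}$. In $O(rm\beta^2)$ time one can construct a
graph $G$ of size $O(rm\beta^2)$, with degeneracy at most two and feedback vertex
number at most $4r+5$, such that $\delta(G)\le4\beta$, with equality if and only if
the instance is a yes-instance.
\end{theorem}
\begin{proof}
Encode the elements of $Y$, and likewise those of $Y'$, by distinct strings of $r$
digits $y[1],\dots,y[r]\in\{0,\dots,\beta-1\}$. Create one vertex for each edge in
$E_A\cup E_B\cup E_C\cup E_D$, and call these vertices \emph{corners}. Add the
following \emph{connectors}, joined to corners by new paths called \emph{legs}.
\begin{itemize}
\item Each element of $U\cup U'$ is a connector, with a leg of length $\beta$ to
  every corner whose first entry it is.
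\item A connector $u$ has legs of length $\beta$ to all of $E_A\cup E_D$. A
  connector $v$ has legs of length $\beta$ to all of $E_B\cup E_C$.
\item A connector $s$ has legs of length $\beta+1$ to all of $E_A\cup E_C$. A
  connector $s'$ has legs of length $\beta+1$ to all of $E_B\cup E_D$.
\item For each $i\le r$ and each sign, a connector $z_i^\pm$ has a leg of length
  $2\beta\pm y[i]$ to each $(g,y)\in E_A$, and a leg of length $2\beta\mp y[i]$ to
  each $(g',y)\in E_B$. Another $2r$ connectors are joined to $E_C$ and $E_D$ in the
  same way, using the digits of $y'$.
\end{itemize}
Finally, add a vertex $w$. Join it by a new path of length $2\beta-1$ to every
connector and to every inner vertex of a leg.

The size bound is immediate. Deleting $w$ and the $4r+4$ connectors outside
$U\cup U'$ leaves a forest, since each corner has exactly one leg to $U\cup U'$. For
the degeneracy, delete the inner vertices of the paths to $w$ and then those of the
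legs. Each has degree at most two when deleted, and no edges remain.

Every corner is at distance exactly $2\beta$ from $w$, and all other vertices are
closer to $w$. So the diameter is at most $4\beta$, and only two corners can be at
distance $4\beta$. A path between corners that avoids $w$ consists of whole legs,
each of length at least $\beta$. Hence the distance between two corners is the
minimum of $4\beta$ and the lengths of their two-leg paths through a common
connector. This has two consequences.
\begin{enumerate}[(i)]
\item Two corners are at distance $2\beta$ if and only if they have a common
  connector in $U\cup U'\cup\{u,v\}$.
\item The distance between $(g,y)\in E_A$ and $(g',\tilde y)\in E_B$ is
  $4\beta-\max_i|y[i]-\tilde y[i]|$. It exceeds $2\beta$, and it equals $4\beta$ if
  and only if $y=\tilde y$. The same holds for $E_C$ and $E_D$.
\end{enumerate}

$(\Leftarrow)$ Given a solution, let $a=(g,y)$, $b=(g',y)$, $c=(g,y')$, and
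$d=(g',y')$. By (i) and (ii), the sides have length $2\beta$ and the diagonals have
length $4\beta$. So this quadruple has value $4\beta$.

$(\Rightarrow)$ Consider a quadruple of value at least $4\beta$. By
Lemma~\ref{lem:basic}, its sides have length at least $2\beta$. Since
$D_1\le8\beta$, the value is exactly $4\beta$, the sides have length $2\beta$, and
the diagonals have length $4\beta$. In particular, $\delta(G)\le4\beta$ always
holds, and all four vertices are corners.

Because of $u$ and $v$, each diagonal has one end in $E_A\cup E_D$ and the other in
$E_B\cup E_C$. Because of $s$ and $s'$, and since $2\beta+2<4\beta$, it joins $E_A$
to $E_B$ or $E_C$ to $E_D$. The two diagonals are not of the same kind, since some
side would then be longer than $2\beta$ by (ii). So the quadruple has one corner in
each of the four sets. By (ii), the corners on each diagonal have the same second
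entry. By (i), the corners in $E_A$ and $E_C$ have the same first entry, and so do
those in $E_B$ and $E_D$. They form a solution.
\end{proof}

\begin{corollary}\label{cor:lower}
Let $c\ge1$. Suppose that the hyperbolicity can be computed
\begin{enumerate}[(a)]
\item in $f(k)\cdot n^c$ time on graphs of feedback vertex number $k$, for some function $f$, or
\item in $O(n^c)$ time on graphs of degeneracy two and hyperbolicity at most $8$.
\end{enumerate}
Then \textsc{Colored 4-Cycle} and triangle detection can be solved in
$O(m^{c+\varepsilon})$ time for every $\varepsilon>0$. Consequently, the Triangle
Conjecture rules out some $c>1$, and the BMM Conjecture rules out every $c<3/2$ for
combinatorial algorithms.
\end{corollary}
\begin{proof}
For (a), apply Theorem~\ref{thm:reduction} with a constant $r\ge2c/\varepsilon$. The
graph has $O(m^{1+2/r})$ vertices and constant feedback vertex number. For (b), take
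$r=\lceil\log_2m\rceil$. Then $\beta=2$, and the graph has $O(m\log m)$ vertices.
The last claim follows because an $N$-vertex graph has at most $N^2$ edges.
\end{proof}

\section{Conclusion}

On graphs excluding a topological minor, bounded hyperbolicity can be recognized and
computed exactly in linear time. Under the Triangle Conjecture, neither sparsity in
the sense of degeneracy nor closeness to a forest can replace these two assumptions.
For bounded feedback vertex number, Theorem~\ref{thm:fvs} and
Corollary~\ref{cor:lower} give matching exponents for combinatorial algorithms.

Three questions remain. First, the constant in Theorem~\ref{thm:linear} comes from
first-order model checking and is far too large for practical use. Can the
dependence on $\delta$ be made polynomial for planar graphs? Second, our bounds for
the feedback vertex number do not match once fast matrix multiplication is allowed.
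An exponent below $2\omega/(\omega+1)\ge4/3$ would improve the triangle detection
algorithm of~\cite{AYZ97}, while our upper bound is $3/2$. Third, the proof of
Lemma~\ref{lem:segments} relies on the forest structure, and the exact exponent for
bounded treewidth is open.

\end{document}
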